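\documentclass[prd,preprint,eqsecnum,amsfonts,amssymb,amsmath,floatfix,nofootinbib]{revtex4}

\begin{document}

\title{The spectrum of ADM self-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Arnowitt-Deser-Misner (ADM) formula for the self-energy of a spherical
shell is extended to momentarily static sources of any shape, including any
number of black holes, whose charge nowhere exceeds their bare mass. The total
mass has a positive spectral representation in the coupling. The shell is the
lightest source of given bare mass, charge and Newtonian energy. The point
limit and its exponent are found exactly, and the post-Newtonian series,
although divergent for compact sources, yields convergent upper and lower
bounds at every size.
\end{abstract}

\maketitle

\section{\label{sec:sec1}Prehistory}

In 1960 Arnowitt, Deser and Misner showed that gravity removes the classical
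self-energy divergence of a point charge~\cite{adm}. Their source was a thin
shell of isotropic radius $R$, bare mass $m_0$ and charge $e$. Its total mass
obeys
\begin{equation}
m=m_0-\lambda\,\frac{m^2-e^2}{2R}\;,\qquad
m=M(R)\equiv\frac{\sqrt{R^2+2\lambda m_0R+\lambda^2e^2}-R}{\lambda}\;.
\label{shell}
\end{equation}
Here $\lambda=G/c^2$, and Gaussian charges are divided by $\sqrt G$, so that
they too are masses. The expansion in $\lambda$ is then the post-Newtonian (PN)
one. Each PN correction diverges as $R\to0$, yet $M(R)\to|e|$.

This nonperturbative effect, recalled in Deser's account of
ADM~\cite{deser}, raises two questions. What replaces (\ref{shell}) when the
source has no symmetry? And can the finite answer be recovered from the
divergent series? I answer both for sources that obey the local bound of
Gibbons and Hull~\cite{gh}: charge density no greater than mass density.

\section{\label{sec:sec2}Self-energy: the history}

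Brill and Lindquist~\cite{bl} constructed momentarily static data for $N$
charged black holes from two harmonic functions, and defined the bare mass of a
hole as the mass of its own asymptotic end. For two neutral holes, the total
mass is known in closed form in terms of the bare ones; Jaranowski and
Sch\"afer related it to the PN dynamics of point particles~\cite{js}. In
spherical symmetry, binding energies have been bounded in terms of
size~\cite{spher}. Benjamin and Stavrov Allen~\cite{bsa} dispensed with
symmetry for neutral, conformally flat dust, proving existence, uniqueness and
the vanishing of the mass in the point limit. Benko and Stavrov
Allen~\cite{benko} studied charged dust as a limit of Brill-Lindquist data. The
second question has been pressed by Woodard and collaborators~\cite{woodard},
who seek a reorganization of perturbation theory, ultimately the quantum one,
that exhibits the ADM cancellation.

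My starting point is that the constraints, at fixed bare masses, coincide with
the ``quadratic vector equation'' of random matrix theory. I have not found
this connection in the literature. The equation itself is well studied, and
once the connection is made, result (A) below follows from Theorem 2.1 of
Ajanki, Erd\H{o}s and Kr\"uger~\cite{aek}. I include a proof, because the same
argument gives a sharp spectral gap. For random matrices, a gap without an
explicit constant was obtained in~\cite{gram}, tree bounds on the upper edge
in~\cite{em}, and the singularities at the origin for finite block profiles
in~\cite{kr}. Pad\'e theory for positive measures is classical~\cite{baker}.
Beyond the connection, the contributions here are the sharp inequality (B), the
point limit (C) for arbitrary mixtures of matter and holes, and the explicit
gap in (D). Together with (A) they give the resummation (E).

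\section{\label{sec:sec3}Self-energy -- the physics}

I consider data with $\pi^{ij}=0$, no magnetic field, and a curl-free electric
field. The constraints are
\begin{equation}
{}^3R=16\pi\lambda\mu+2|E|^2\;,\qquad D_iE^i=4\pi\lambda q\;.
\label{constr}
\end{equation}
The source is specified by its proper mass and charge, the measures
$d\rho_0=\mu\,dV_g$ and $d\rho_e=q\,dV_g$. They have compact support $X$ and
totals $m_0$ and $e$, and I assume
\begin{equation}
\rho_\pm\equiv\rho_0\pm\rho_e\geq0\;.
\label{ghc}
\end{equation}
Following~\cite{bl}, write
\begin{equation}
g=(\chi_+\chi_-)^2\,\hat g\;,\qquad E=-d\psi\;,\qquad
\psi=\ln(\chi_+/\chi_-)\;,
\end{equation}
with $\chi_\pm\to1$ at infinity. The background $\hat g$ is any complete,
scalar-flat metric with one end, asymptotically flat. It carries the
gravitational waves, if any. Every smooth, complete, one-ended solution of
(\ref{constr}) has this form, because an asymptotically flat metric with
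${}^3R\geq0$ is conformal to a scalar-flat one. With $\chi^2=\chi_+\chi_-$,
\begin{eqnarray}
\chi^6\left({}^3R-2|E|^2\right)&=&-4\left(\chi_-\hat\nabla^2\chi_+
+\chi_+\hat\nabla^2\chi_-\right)\;,\nonumber\\
\chi^6D_iE^i&=&-\chi_-\hat\nabla^2\chi_++\chi_+\hat\nabla^2\chi_-\;.
\end{eqnarray}
The constraints therefore say that
$-\hat\nabla^2\chi_\pm=2\pi\lambda\rho_\pm/\chi_\mp$.

Let $S(x,y)>0$ be the decaying Green function, $-\hat\nabla^2S=2\pi\delta$. In
flat space it is $1/(2|x-y|)$. Put
$S_\pm f(x)=\int S(x,y)f(y)\,d\rho_\pm(y)$ and $u_\pm=1/\chi_\mp$. The key
equation is
\begin{equation}
u_\pm=\frac{1}{1+\lambda S_\mp u_\mp}\;,\qquad
m=\frac12\int u_+\,d\rho_++\frac12\int u_-\,d\rho_-\;.
\label{key}
\end{equation}
The flux of $\chi$ at infinity shows that the ADM mass of $g$ is $m$ plus that
of $\hat g$. The latter is nonnegative~\cite{pmt}, so a lower bound on $m$
also bounds the total.

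When $\hat g$ is flat, the source may include finitely many black holes, placed
off the support of the matter. Near such a puncture $x_i$,
$\chi_\pm=\lambda\sigma^i_\pm/2r+h_\pm+O(r)$. The inversion
$r\to\lambda^2\sigma^i_+\sigma^i_-/4r$ exhibits another asymptotic end, whose
mass and charge obey $m_i\pm e_i=\sigma^i_\pm h_\mp$~\cite{bl}. [The end is
cylindrical if $m_i=|e_i|$.] This is (\ref{key}) once more, provided $\rho_\pm$
has an atom $m_i\pm e_i$ at $x_i$ and we set $S(x,x)=0$. Let $m_1$ be the
largest bare mass of a hole, with $m_1=0$ if there are none.

The only regularity required is that the potentials be bounded,
\begin{equation}
\Phi_\pm\equiv\sup_X S_\pm1<\infty\;,\qquad \Phi\equiv\max(\Phi_+,\Phi_-)\;,
\end{equation}
as they are for bounded volume or surface densities. Two lengths, $R$ and $d$,
characterize the source:
\begin{equation}
W\equiv\iint S\,d\rho_+d\rho_-\equiv\frac{m_0^2-e^2}{2R}\;,\qquad
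\kappa\equiv\inf_{x\neq y\in X}S(x,y)\equiv\frac1{2d}\;.
\label{W}
\end{equation}
In flat space, $W$ is the Newtonian binding energy less the Coulomb energy, $d$
is the diameter, and $R$ for a shell is its radius. I assume $W>0$, since
otherwise $m=m_0$ identically. As $\lambda$ varies, $\hat g$ and $\rho_\pm$ are
held fixed. In flat space, shrinking all distances by a factor $\epsilon$ is
the same as $\lambda\to\lambda/\epsilon$, so the point limit is
$\lambda\to\infty$.

\medskip
\textbf{(A) Spectral representation.} \textit{For every $\lambda>0$,
(\ref{key}) has exactly one positive solution, and
\begin{equation}
m(\lambda)=\int\frac{d\nu(\tau)}{1+\lambda\tau}\;.
\label{spec}
\end{equation}
Here $\nu$ is a positive measure of total weight $m_0$, independent of
$\lambda$, with compact support in $[0,\infty)$.}
\medskip

The mass of any source thus falls monotonically as the source shrinks, and its
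$\lambda$-derivatives alternate in sign. The PN series is
$m=\sum(-\lambda)^nc_n$, with $c_n=\int\tau^nd\nu$. It begins
\begin{equation}
c_0=m_0\;,\qquad c_1=W\;,\qquad
c_2=\int(S_-1)^2d\rho_++\int(S_+1)^2d\rho_-\;.
\end{equation}
For the shell (\ref{shell}), $\nu$ is the Marchenko-Pastur law~\cite{mp},
\begin{equation}
d\nu=|e|\,\delta(\tau)d\tau
+\frac{R\sqrt{(\tau_+-\tau)(\tau-\tau_-)}}{\pi\tau}\,d\tau\;,\qquad
\tau_\pm=\frac{m_0\pm\sqrt{m_0^2-e^2}}{R}\;.
\label{MP}
\end{equation}
[Equation (\ref{key}) governs the singular values of a large random matrix with
variances $S(x,y)$, whose rows and columns are distributed as $\rho_+$ and
$\rho_-$. In that picture the charge is the index of a rectangular matrix, and
ADM's limiting mass $|e|$ counts the zero modes forced by its shape. The proofs
make no use of the picture.]

\medskip
\textbf{(B) The shell is lightest.} \textit{With $R$ defined by (\ref{W}),
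\begin{equation}
m\geq m_0-\lambda\,\frac{m^2-e^2}{2R}\;,\qquad\mbox{that is,}\qquad
m\geq M(R)\;.
\label{ineq}
\end{equation}
Equality holds precisely when each potential $S_\mp1$ is constant
$\rho_\pm$-almost everywhere. If there are no holes, then also $m\leq M(d)$.}
\medskip

So ADM's equation survives the loss of symmetry as a sharp inequality. Besides
the shell, it is saturated by, for example, identical holes at the vertices of
a regular polygon.

\medskip
\textbf{(C) The point limit.} \textit{As $\lambda\to\infty$, $m$ decreases to
\begin{equation}
m_\infty=\nu(\{0\})=\max\{\,e,\;-e,\;2m_1-m_0\,\}\;.
\label{limit}
\end{equation}
For every $\lambda$,
\begin{equation}
(m-e)(m+e)(m+m_0-2m_1)\leq\frac{16\,d\,(m_0^2+Wd)}{\lambda}\;.
\label{cubic}
\end{equation}
Let $k$ be the number of entries in (\ref{limit}) that attain the maximum, and
let $W'$ be the value of $W$ with the largest hole deleted. If $W'>0$, then for
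large $\lambda$ the excess $m-m_\infty$ lies between two positive multiples of
$\lambda^{-1/k}$.}
\medskip

The bare mass drops out of the limit unless a single hole carries more than
$(m_0+|e|)/2$ of it. Charged matter approaches its limit linearly in its size,
and neutral matter as the square root. Three neutral holes with bare masses in
the ratio $2:1:1$ approach it as the cube root.

From now on, let $[\tau_-,\tau_+]$ be the smallest interval that supports
$\nu-m_\infty\delta$.

\medskip
\textbf{(D) The two expansions.} \textit{The PN series has radius of
convergence $1/\tau_+$, where
\begin{equation}
\frac{m_0+\sqrt{m_0^2-e^2}}{R}\leq\tau_+\leq
\left(\sqrt{\Phi_+}+\sqrt{\Phi_-}\right)^2\;.
\label{top}
\end{equation}
The shell saturates both bounds. If $k=1$, there is a gap, $\tau_->0$, and
\begin{equation}
m=m_\infty-\sum_{j\geq1}(-\lambda)^{-j}\int_{\tau>0}\tau^{-j}d\nu
\label{strong}
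\end{equation}
converges for $\lambda>1/\tau_-$. If there are no holes,
\begin{equation}
\tau_-\geq\frac{m_0-\sqrt{m_0^2-e^2}}{d}\;,
\label{gap}
\end{equation}
and this bound is optimal.}
\medskip

A charged body of any shape therefore has a convergent expansion about ADM's
point limit, valid whenever $d<\lambda(m_0-\sqrt{m_0^2-e^2})$. The PN series,
by contrast, diverges for every sufficiently compact source. To resum it,
define for a positive measure $\omega$
\begin{equation}
L_n[\omega]=\max_{\deg Q<n}\int\left[2Q-(1+\lambda\tau)Q^2\right]d\omega\;,
\label{Ln}
\end{equation}
where $Q(\tau)$ is a real polynomial. This is the $[n-1/n]$ Pad\'e approximant
of $\int d\omega/(1+\lambda\tau)$, and it involves only the first $2n$ moments
of $\omega$. Hence
\begin{equation}
m_n^<=m_\infty+L_n[\nu-m_\infty\delta]\;,\qquad
m_n^>=m_0-\lambda L_n[\tau\nu]
\end{equation}
are computable from $m_\infty$ and $c_0,\dots,c_{2n}$.

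\medskip
\textbf{(E) Resummation.} \textit{For all $\lambda>0$, $m_n^<$ increases to $m$
and $m_n^>$ decreases to $m$. Each error is at most
\begin{equation}
4(m_0-m_\infty)\,\theta^{2n}\;,\qquad
\theta=\frac{\sqrt{1+\lambda\tau_+}-\sqrt{1+\lambda\tau_-}}
{\sqrt{1+\lambda\tau_+}+\sqrt{1+\lambda\tau_-}}\;.
\label{rate}
\end{equation}
If $k=1$, the convergence is geometric uniformly in $\lambda$, the point limit
included.}
\medskip

Since $m_n^>$ uses the $c_j$ alone, the nonperturbative value $|e|$ for a
charged body is determined by its PN coefficients.

As a simple illustration, take a neutral ball in flat $\hat g$, with $\rho_0$
uniform out to radius $a$. Here $S_\pm1=m_0(3a^2-r^2)/4a^3$, so
$c_1=3m_0^2/5a$ and $c_2=51m_0^3/70a^2$. At $a=\lambda m_0$ the series diverges,
by (\ref{top}), and its partial sums for $m/m_0$ begin $1,\ 0.4,\ 1.13$. The
same two coefficients, inserted in (\ref{ineq}) and in
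$m_1^>=m_0-\lambda c_1^2/(c_1+\lambda c_2)$, give $0.703<m/m_0<0.730$.

\section{\label{sec:sec4}Self-energy -- the proofs}

Write $A_\pm=m_0\pm e$; both are positive because $W>0$. Let
$\sigma_\pm=u_\pm\rho_\pm$, $\Delta=m_0-m$ and $p=m^2-e^2$. The proofs use only
the symmetry and positivity of $S$, and the bounds $\Phi$ and $\kappa$.

\medskip
\textit{Existence and uniqueness.} The maps $f\mapsto1/(1+\lambda S_\pm f)$
preserve the Borel functions on $X$ with values in $[1/(1+\lambda\Phi),1]$.
They contract the distance $\sup|\ln f-\ln f'|$. Indeed $S_\pm$ does not
increase it, and $\ln(1+P)$, as a function of $\ln P$, has slope at most
$\lambda\Phi/(1+\lambda\Phi)$ for $P\leq\lambda\Phi$. Any positive solution of
(\ref{key}) lies in this set. So there is exactly one, it depends continuously
on $\lambda$, and iteration converges to it. This remains true for any
symmetric kernel $S\geq0$ with bounded potentials.

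Consider the measure $d\Pi=\lambda S(x,y)\,d\sigma_+(x)\,d\sigma_-(y)$. By
(\ref{key}), its two marginals are $(1-u_\pm)\rho_\pm$. Their totals must agree,
whence
\begin{equation}
\sigma_\pm(X)=m\pm e\;,\qquad
\Delta=\lambda\iint S\,d\sigma_+d\sigma_-\;.
\label{sum}
\end{equation}
In particular $|e|<m<m_0$.

\medskip
\textit{Proof of (A).} Put $\zeta=1/\lambda$ and $w=\lambda u_-$. Then
$w(x;\zeta)$ is the limit of
\begin{equation}
w_0=0\;,\qquad v_n=\frac1{1+S_-w_n}\;,\qquad
w_{n+1}=\frac1{\zeta+S_+v_n}\;.
\label{iter}
\end{equation}
Say that $f(\zeta)$ has class $\tau_0\geq0$ if it equals
$\int d\omega(\tau)/(\zeta+\tau)$ for a probability measure on
$[\tau_0,\infty)$. By the classical criterion~\cite{krein}, this holds exactly
when $f$ is analytic off the cut $(-\infty,-\tau_0]$, $f\geq0$ on the ray
$\zeta>-\tau_0$, $\mathrm{Im}f\leq0$ for $\mathrm{Im}\,\zeta>0$, and
$\zeta f\to1$ as $\zeta\to+\infty$. I claim that $w(x;\cdot)$ always has class
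$0$. I claim further that it has class $\tau_0>0$ if some bounded positive
function $\bar w(x)$ satisfies
\begin{equation}
S_+\!\left[\frac1{1+S_-\bar w}\right]\geq\tau_0+\frac1{\bar w}\;.
\label{super}
\end{equation}

Suppose that $w_n$ is zero or has class $\tau_0$ at every $x$. In the second
case of the claim, suppose also that $w_n\leq\bar w$ on the ray. Then $|w_n|$ is
bounded by the inverse distance to the cut, and $w_n$ lies in the sector between
the directions $0$ and $-\arg(\zeta+\tau_0)$. So $S_-w_n$ is analytic and lies
in the same sector, which gives
$|1+S_-w_n|\geq\cos[\frac12\arg(\zeta+\tau_0)]$. Hence $v_n$ is analytic and
locally bounded, uniformly in $x$. It has $\mathrm{Im}\,v_n\geq0$ in the upper
half plane, and $0<v_n\leq1$ on the ray.

The denominator $\zeta+S_+v_n$ therefore has positive imaginary part in the
upper half plane. On the ray it is positive if $\tau_0=0$, and it exceeds
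$1/\bar w$ if (\ref{super}) holds. It is $\zeta+O(1)$ as $\zeta\to+\infty$. Thus
$w_{n+1}$ inherits the hypotheses. By Vitali's theorem the $w_n$ converge
everywhere off the cut. The limit obeys the criterion, since
$1/(\zeta+\Phi)\leq w\leq1/\zeta$ for $\zeta>0$. This proves the claim, and by
symmetry $\lambda u_+$ has class $0$ too.

Take $e\geq0$ without loss of generality. The average $\int w\,d\rho_-/A_-$ has
the same class as $w$, and $m=e+\zeta\int w\,d\rho_-$. This is (\ref{spec}),
with $\nu-e\delta$ supported in $[\tau_0,\infty)$. Compactness of the support
comes next.

\medskip
\textit{Proof of (\ref{top}).} Substituting $u_\pm=\sum(-\lambda)^nt_n^\pm$ in
(\ref{key}) gives
\begin{equation}
t_0^\pm=1\;,\qquad
t^\pm_{n+1}=\sum_{j=0}^nt_j^\pm\,S_\mp t^\mp_{n-j}\geq0\;.
\label{tree}
\end{equation}
Let $\ell=(\sqrt{\Phi_+}+\sqrt{\Phi_-})^{-2}$ and
$U_\pm=(\ell\Phi_\pm)^{-1/2}$, so that $U_\pm=1+\ell U_\pm\Phi_\mp U_\mp$.
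Induction on $N$ gives $\sum_{n\leq N}\ell^nt_n^\pm\leq U_\pm$. The series thus
converges for $|\lambda|<\ell$. For small $\lambda>0$ it is positive, and so is
the physical solution. By Stieltjes inversion, $\nu$ has no weight above
$1/\ell$. Since the $c_n$ are the moments of $\nu$, the radius of convergence is
$1/\tau_+$.

By (\ref{tree}), $c_n=\int t_n^+d\rho_+$, for $n\geq1$, is a sum over rooted
plane trees with $n$ edges. Each edge carries a factor $S$, and the vertices are
integrated alternately with $\rho_+$ and $\rho_-$. Sidorenko's inequality for
trees~\cite{sid} states that such an integral can only decrease when a kernel
$S\geq0$ is replaced by its mean with respect to $\rho_+\times\rho_-$.
[Unbounded kernels follow by truncation.] That mean is $1/2R$, and the constant
kernel $1/2R$ gives $m=M(R)$. So each $c_n$ is at least the corresponding moment
of (\ref{MP}), which proves the lower bound. For the shell $\Phi_\pm=A_\pm/2R$,
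and the two bounds coincide.

\medskip
\textit{Proof of (B).} We have $\lambda W=\iint d\Pi/(u_+u_-)$, and
$\Pi/\Delta$ is a probability measure. The function $F(u)=-(1-u)\ln u$ is
strictly convex, since $F''=1/u+1/u^2$. The mean of $u_\pm$ with respect to
$\rho_\pm$ is $\bar u_\pm=(m\pm e)/A_\pm$, and $A_\pm(1-\bar u_\pm)=\Delta$.
Apply Jensen's inequality first to the logarithm, using the marginals of $\Pi$,
and then to $F$:
\begin{equation}
\ln\frac{\lambda W}{\Delta}\geq\frac1\Delta\sum_\pm\int F(u_\pm)\,d\rho_\pm
\geq\frac1\Delta\sum_\pm A_\pm F(\bar u_\pm)=-\ln(\bar u_+\bar u_-)\;.
\end{equation}
So $\Delta\leq\lambda W\bar u_+\bar u_-=\lambda p/2R$, which is (\ref{ineq}).

Equality forces the $u_\pm$ to be almost everywhere constant, and then
(\ref{key}) makes the potentials constant. Conversely, constant potentials give
constant iterates, and (\ref{sum}) gives equality. Without holes, the diagonal
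has measure zero, so (\ref{sum}) yields $\Delta\geq\lambda\kappa p$. This says
that $m\leq M(d)$.

\medskip
\textit{Proof of (C).} Single out a hole $i$. Let
$\sigma^i_\pm=\sigma_\pm(\{x_i\})$ and $\sigma'_\pm=m\pm e-\sigma^i_\pm$, and
let $\Delta'$ be the part of the double integral (\ref{sum}) that does not
involve this hole. From the marginals of $\Pi$, the remaining part is
$2m_i-\sigma_+^i-\sigma_-^i$. Therefore
\begin{equation}
m+m_0-2m_i=\Delta'+\sigma'_++\sigma'_-\geq0\;.
\label{hole}
\end{equation}
This also holds for $m_i=0$, with no hole removed. So $m$ is never below the
maximum in (\ref{limit}), and all three factors in (\ref{cubic}) are
nonnegative.

If $\lambda\kappa p\leq2m_0$, the left side of (\ref{cubic}) is at most
$2m_0p\leq8m_0^2d/\lambda$. Otherwise, use
\begin{equation}
m_0\geq\Delta\geq\lambda\kappa\Big(p-\sum_i\sigma^i_+\sigma^i_-\Big)\;.
\end{equation}
The fractions $\xi^i_\pm=\sigma^i_\pm/(m\pm e)$ then obey
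$\sum_i\xi_+^i\xi_-^i>\frac12$, so some hole has $\xi^i_+>\frac12$. For that
hole,
\begin{equation}
\tfrac12<\xi_+^i\xi_-^i+(1-\xi_+^i)(1-\xi_-^i)
=\tfrac12+2(\xi_+^i-\tfrac12)(\xi_-^i-\tfrac12)\;,
\end{equation}
so $\xi_-^i>\frac12$ as well. At all other points of $X$, the potential of this
hole alone gives $u_\pm\leq2/[\lambda\kappa(m\mp e)]$. Hence
\begin{equation}
\sigma'_++\sigma'_-\leq\frac{2(A_+^2+A_-^2)}{\lambda\kappa p}
\leq\frac{8m_0^2}{\lambda\kappa p}\;,\qquad
\Delta'\leq\frac{4W}{\lambda\kappa^2p}\;.
\end{equation}
Inserting these in (\ref{hole}), and using $m_i\leq m_1$, proves (\ref{cubic}).
One of the three factors must then tend to zero, which proves (\ref{limit}).

For the exponent, I show that (\ref{cubic}) can be reversed, up to a constant.
By symmetry of $S$, $\int S_\mp u_\mp\,d\rho_\pm\leq\Phi(m\mp e)$. The set on
which $S_\mp u_\mp>L(m\mp e)$ therefore has $\rho_\pm$-measure at most $\Phi/L$.
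Deleting these two sets lowers $W'$ by at most $2\Phi^2/L$. With
$L=4\Phi^2/W'$, (\ref{hole}) gives
\begin{equation}
m+m_0-2m_1\geq\Delta'\geq
\frac{\lambda W'/2}{[1+\lambda L(m+e)]\,[1+\lambda L(m-e)]}\;.
\label{reverse}
\end{equation}
By (B), $\lambda p\geq2R\Delta$, and $\Delta$ increases with $\lambda$. Since
$m\pm e\leq2m_0$, both $\lambda(m\pm e)$ stay away from zero at large $\lambda$.
The right side of (\ref{reverse}) is then at least a constant times
$1/(\lambda p)$. So the product in (\ref{cubic}) is comparable to $1/\lambda$.
Exactly $k$ of its factors equal $m-m_\infty$, and the others have positive
limits.

\medskip
\textit{Proof of (\ref{gap}).} Let there be no holes, and take $e>0$, the case
$e=0$ being trivial. I construct a solution of (\ref{super}) by splitting off
the constant part of the kernel, a device familiar from
``information plus noise'' matrices~\cite{ds}. Let $\tilde u_+$ and $\tilde w$
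solve the problem with kernel $S-\kappa\geq0$ at some $\tilde\zeta>0$. Put
$b=\int\tilde w\,d\rho_-$ and $y=1-\kappa b$. Then
$0\leq\tilde\zeta b\leq A_-$, and (\ref{sum}) gives
$\int\tilde u_+d\rho_+=2e+\tilde\zeta b$.

The continuous function $\tilde\zeta y$ lies between $\tilde\zeta-\kappa A_-$
and $\tilde\zeta$. We can therefore choose
$\tilde\zeta\leq\kappa\sqrt{A_+A_-}$ so that
\begin{equation}
\tilde\zeta y=\kappa\big(\sqrt{A_+A_-}-A_-\big)\;,\qquad\mbox{and then}\qquad
y\geq1-\sqrt{A_-/A_+}>0\;.
\end{equation}
Set $\bar w=\tilde w/y$. Then $1+S_-\bar w=1/(y\tilde u_+)$, and
\begin{eqnarray}
S_+[y\tilde u_+]-\frac1{\bar w}
&=&y\big[\kappa(2e+\tilde\zeta b)-\tilde\zeta\big]
=y\kappa\big(A_+-\sqrt{A_+A_-}\big)\nonumber\\
&\geq&\kappa\big(\sqrt{A_+}-\sqrt{A_-}\big)^2
=\frac{m_0-\sqrt{m_0^2-e^2}}{d}\;.
\end{eqnarray}
This is (\ref{super}) with the required $\tau_0$.

To see that the bound is optimal, put $\rho_+$ and $\rho_-$ on two small balls
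a fixed distance apart. As their radii shrink, $R/d\to1$, so by (B)
$m\to M(d)$ for every $\lambda$. Then $\nu$ tends weakly to (\ref{MP}) with
$R=d$, whose gap is the right side of (\ref{gap}).

\medskip
\textit{The gap for $k=1$, with holes allowed.} Regard $(u_+,u_-)$ as one
function $u$ on two copies of $X$, so that (\ref{key}) reads
$u=1/(1+\lambda Ku)$. I split this doubled space into parts $Y_0$ and $Y_1$ such
that the block $K_{00}$ vanishes, while $K_{10}u$ is bounded below by a positive
constant as $\lambda\to\infty$.

If $m_\infty=2m_1-m_0$, let $Y_0$ be the two copies of the largest hole. By
(\ref{hole}), $\sigma^1_\pm\to m_\infty\pm e>0$, which gives the bound. If
$m_\infty=|e|$, say with $e>0$, let $Y_0$ be the $+$ copy. Then
$K_{10}u\geq2\kappa e$ on the matter, and $K_{10}u\geq\kappa\sigma'_+$ at hole
$i$. Suppose that $\sigma'_+\to0$ along some sequence. Then $\sigma^i_+\to2e$,
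$\sigma'_-\leq m-e\to0$, and
$\Delta'\leq\Phi\sigma'_+/(\kappa\sigma^i_+)\to0$. By (\ref{hole}), this would
give $e=2m_i-m_0$, contrary to $k=1$.

In either case $v=\lambda u$ on $Y_1$ is bounded, and it obeys
\begin{equation}
v=T_\zeta(v)\equiv
\left(\zeta+K_{10}\Big[\frac1{1+K_{01}v}\Big]+\zeta K_{11}v\right)^{-1}\;.
\end{equation}
Being of class $0$, $v$ increases as $\zeta\downarrow0$. Its limit $v_*$ is a
fixed point of $T_0$, bounded above and away from zero. Also
$u_*=1/(1+K_{01}v_*)\geq\eta$ for some $\eta>0$. The derivative of $T_0$ at
$v_*$ is the positive operator $h\mapsto v_*^2K_{10}[u_*^2K_{01}h]$. It sends
$v_*$ to
\begin{equation}
v_*^2K_{10}\big[u_*(1-u_*)\big]\leq(1-\eta)v_*\;,
\end{equation}
so it is a strict contraction in the norm $\sup|h/v_*|$.

The implicit function theorem now provides a solution analytic at $\zeta=0$. For
small $\zeta>0$ it is positive, and hence it is the physical one. Thus
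$(m-m_\infty)/\zeta=\int_{\tau>0}d\nu/(\zeta+\tau)$ is analytic at $\zeta=0$,
and $\tau_->0$. Expanding the integrand gives (\ref{strong}). This completes the
proof of (D).

\medskip
\textit{Proof of (E).} This step is standard. Completing the square in
(\ref{Ln}) gives
\begin{equation}
\int\frac{d\omega}{1+\lambda\tau}-L_n[\omega]
=\min_P\int\frac{P(\tau)^2\,d\omega}{1+\lambda\tau}\;,
\end{equation}
where $P=1-(1+\lambda\tau)Q$ ranges over the polynomials of degree at most $n$
with $P(-1/\lambda)=1$. The right side is nonnegative, and it does not increase
with $n$. Apply this to $\omega=\nu-m_\infty\delta$, and then to
$\omega=\tau\nu$, using $m=m_0-\lambda\int\tau\,d\nu/(1+\lambda\tau)$. Both
errors are at most $(m_0-m_\infty)\max P^2$, the maximum being over
$[\tau_-,\tau_+]$. The rescaled Chebyshev polynomial of that interval has
$|P|\leq2\theta^n$, which proves (\ref{rate}). Finally, if $\tau_->0$, then
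$\theta\leq(\sqrt{\tau_+}-\sqrt{\tau_-})/(\sqrt{\tau_+}+\sqrt{\tau_-})<1$ for
all $\lambda$.

\section{\label{sec:sec5}Summary}

ADM's square root is the simplest case of a spectral representation that holds
for every momentarily static source obeying (\ref{ghc}). Their equation becomes
a sharp lower bound. Their limit $|e|$ is the weight of the spectrum at zero,
and it is replaced by $2m_1-m_0$ when one black hole dominates. The divergent
PN series determines the exact mass, through convergent two-sided bounds.

These results are classical, and they concern initial data at fixed conformal
geometry. They do not treat moving sources, or the further terms that enter the
PN Hamiltonian when the transverse-traceless modes are eliminated. Nor do they
cover overcharged matter such as a classical electron, and some such restriction
is unavoidable: for $|e|>m_0$ the branch points of (\ref{shell}) leave the real
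$\lambda$ axis, so (\ref{spec}) fails even for the shell.

\begin{thebibliography}{99}

\bibitem{adm} R.~Arnowitt, S.~Deser and C.~W.~Misner, Phys. Rev. Lett.
\textbf{4}, 375 (1960); Phys. Rev. \textbf{120}, 313 and 321 (1960); reviewed in
arXiv:gr-qc/0405109.

\bibitem{deser} S.~Deser, ``The legacy of ADM,'' preprint BRX-TH-6289,
CALT-TH-2015-003 (2015).

\bibitem{gh} G.~W.~Gibbons and C.~M.~Hull, Phys. Lett. B \textbf{109}, 190
(1982).

\bibitem{bl} D.~R.~Brill and R.~W.~Lindquist, Phys. Rev. \textbf{131}, 471
(1963).

\bibitem{js} P.~Jaranowski and G.~Sch\"afer, arXiv:gr-qc/9906092 and
arXiv:gr-qc/9907025.

\bibitem{spher} P.~Bizo\'n, E.~Malec and N.~\'O~Murchadha, Class. Quantum Grav.
\textbf{7}, 1953 (1990); J.~Guven and N.~\'O~Murchadha, arXiv:gr-qc/9411010.

\bibitem{bsa} N.~Benjamin and I.~Stavrov Allen, arXiv:1706.07736; see also
N.~Benjamin, W.~McDermott and I.~Stavrov Allen, arXiv:2002.12281.

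\bibitem{benko} T.~Benko and I.~Stavrov Allen, arXiv:2103.11036.

\bibitem{woodard} R.~P.~Woodard, arXiv:gr-qc/9803096; P.~J.~Mora, N.~C.~Tsamis
and R.~P.~Woodard, arXiv:1108.4367; R.~P.~Woodard and B.~Yesilyurt,
arXiv:2410.05213.

\bibitem{aek} O.~H.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger, ``Quadratic vector
equations on complex upper half-plane,'' arXiv:1506.05095.

\bibitem{gram} J.~Alt, L.~Erd\H{o}s and T.~Kr\"uger, ``Local law for random Gram
matrices,'' arXiv:1606.07353.

\bibitem{em} L.~Erd\H{o}s and P.~M\"uhlbacher, Random Matrices Theory Appl.
\textbf{8}, 1950009 (2019).

\bibitem{kr} T.~Kr\"uger and D.~Renfrew, ``Singularity degree of structured
random matrices,'' arXiv:2108.08811.

\bibitem{baker} G.~A.~Baker, Jr. and P.~Graves-Morris, \textit{Pad\'e
Approximants}, 2nd ed. (Cambridge University Press, 1996), Ch.~5.

\bibitem{pmt} R.~Schoen and S.-T.~Yau, Commun. Math. Phys. \textbf{65}, 45
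(1979); E.~Witten, Commun. Math. Phys. \textbf{80}, 381 (1981).

\bibitem{mp} V.~A.~Marchenko and L.~A.~Pastur, Math. USSR Sb. \textbf{1}, 457
(1967).

\bibitem{krein} M.~G.~Krein and A.~A.~Nudelman, \textit{The Markov Moment
Problem and Extremal Problems} (American Mathematical Society, 1977), Appendix.

\bibitem{sid} A.~Sidorenko, Graphs Combin. \textbf{9}, 201 (1993).

\bibitem{ds} R.~B.~Dozier and J.~W.~Silverstein, J. Multivariate Anal.
\textbf{98}, 678 (2007).

\end{thebibliography}

\end{document}
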